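\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bS}{\mathbf S}
\newcommand{\pt}{\mathsf p}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dbr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\ma}[1]{[\![#1]\!]}
\newcommand{\dva}{\mathcal V_{x,r}(A^{(2)}_2)}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\CT}{CT}
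\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}

\title{The Felder Complex of the Dilute $A_L$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a Pfaffian formula for the BRST charges of the deformed Virasoro
algebra of type $A^{(2)}_2$, and prove that the Felder complex resolves the
irreducible module for every minimal model and every nome in $(0,1)$.
We also prove the Kac determinant formula and the relations among fused
currents of the dilute $A_3$ model conjectured by Hara, Jimbo, Konno, Odake
and Shiraishi, the latter with one constant corrected.
\end{abstract}

\section{Introduction}

The dilute $A_L$ models \cite{WNS,WPSN} are solvable RSOS models of type
$A^{(2)}_2$. In regime $2^+$ they realize on the lattice the
$(1,2)$-perturbation of the unitary minimal model $(L,L+1)$. For $L=3$ this is
the Ising model in a magnetic field. Hara, Jimbo, Konno, Odake and Shiraishi
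\cite{HJKOS} bosonized the vertex operators (VO's) of these models. Their
candidate for the space of states is the cohomology of a Felder complex
$C_{l,k}$ of Fock modules over the deformed Virasoro algebra (DVA) $\dva$ of
Brazhnikov and Lukyanov \cite{BL}. For odd $L$ they constructed nilpotent
differentials commuting with the VO's. They left three conjectures.
\begin{itemize}
\item[i)] $H^j(C_{l,k})=0$ for $j\ne0$. Their formulas for local height
probabilities assume this.
\item[ii)] The Kac determinant of $\dva$ is an explicit product over two
families of zeros.
\item[iii)] For $L=3$, the $m$-th and $(5-m)$-th fused currents are
proportional on the cohomology. Their $E_8$ fusion relations assume this.
\end{itemize}

For the Virasoro algebra, i) is Felder's theorem \cite{Fe}, which rests on the
work of Feigin and Fuchs \cite{FF}. For the DVA of type $A^{(1)}_1$
\cite{SKAO}, the complex was constructed in \cite{LP,JLMP}, and the Kac
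determinant formula was proved by Bouwknegt and Pilch \cite{BP}. An analog of
iii) for that algebra is due to Lashkevich, Pugai, Shiraishi and Tutiya
\cite{LPST}. In type $A^{(2)}_2$, the results of \cite{HJKOS} are reviewed in
\cite{Od}, and Kojima and Konno \cite{KK} rederived the VO's from the elliptic
algebra. We know of no earlier proof of i), ii) or iii).

In this paper we prove all three for every $0<x<1$. We obtain i) in a stronger
form (Theorem \ref{thm:main}). The complex exists for every minimal model
$(p,p')$, including even $L$ and the non-unitary cases. Its differentials are
the only intertwiners between consecutive terms, up to scalars, and $H^0$ is
irreducible. Statement iii) extends to the whole series $(3,p')$
(Theorem \ref{thm:red}); one of its three printed constants needs a correction.

The starting point is a closed formula for the BRST charges at arbitrary $r$.
Its kernel is a Pfaffian of the kind familiar from free fermions on a torus and
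from the Moore--Read state \cite{MR}. The four spin structures account for both
families of zeros in ii), with a single screening current. From there we count
zeros as in \cite{BP}. The computation of the cohomology follows the scheme of
\cite{FF}, namely uniqueness of singular vectors, Jantzen filtrations and
deformation along the vanishing curves (see also \cite{As,IK}, and \cite{Ya}
for Verma modules in type $A^{(1)}_1$). For iii) we take from \cite{LPST} the
idea of writing the relation as a coboundary. Here two screening currents and
an elliptic identity are needed.

The integration contour of \cite{HJKOS} has to be read as explained in
subsection \ref{sub:dil}. Also, the identification of $H^0(C_{l,k})$ with the
eigenspace of the corner transfer matrix remains the usual working hypothesis
of the vertex operator approach. We prove that $H^0$ has the required
character, but we do not study the thermodynamic limit.

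The plan is the following. Section 2 introduces the DVA and its modules.
Section 3 constructs the BRST charges, and section 4 derives the Kac
determinant. The Felder complex is treated in section 5 and the fused currents
in section 6. Appendix A collects normal ordering formulas. Appendix B contains
the contour calculations for the BRST charges and their comparison with those
of \cite{HJKOS}.

\section{The deformed Virasoro algebra}

\subsection{Definition}

Let $0<q,t<1$ with $q\ne t$. Define $x,\beta,r$ and $r^*=r-1$ by
\[
x=(t/q)^{1/2},\qquad t=q^{2\beta}=x^{2r},\qquad q=x^{2r^*}.
\]
Note that $qx=t/x<1$. We write $\br v=v^{1/2}-v^{-1/2}$,
$(z;q)_\infty=\prod_{m\ge0}(1-q^mz)$ and
$(z_1,\dots,z_n)_\infty=\prod_i(z_i;q)_\infty$. The function
$[u]^*=x^{u^2/r^*-u}(x^{2u},qx^{-2u},q)_\infty$ is odd and changes sign under
$u\mapsto u+r^*$. Its zeros are simple and form the lattice $\Z r^*+\Z\tau$,
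where $\tau=\pi i/\log x$. Put
\[
\kappa_n=\frac{\br{q^n}\br{t^n}}{x^n-1+x^{-n}},\qquad
f(z)=\exp\Bigl(-\sum_{n>0}\frac{\kappa_n}{n}z^n\Bigr),\qquad
\delta(z)=\sum_{n\in\Z}z^n .
\]
The algebra $\dva$ is generated by the modes of $T(z)=\sum_nT_nz^{-n}$, subject to
\begin{align}
&f(z_2/z_1)T(z_1)T(z_2)-f(z_1/z_2)T(z_2)T(z_1)\notag\\
&\quad=\frac{\br q\br t\br{tx}\br{q/x}}{\br x\br{x^2}\br{x^3}}
\bigl(\delta(x^3z_2/z_1)-\delta(x^{-3}z_2/z_1)\bigr)\label{rel}\\
&\qquad+\frac{\br q\br t\br{qx}}{\br x\br{x^2}}
\bigl(\delta(x^2z_2/z_1)T(xz_2)-\delta(x^{-2}z_2/z_1)T(z_2/x)\bigr).\notag
\end{align}
Modules are graded, with $T_n$ lowering the degree by $n$. They are bounded
below and have finite-dimensional components. The \emph{level} of a vector is
its degree minus the lowest degree. The anti-involution $T_n\mapsto T_{-n}$
makes the graded dual $V^*$ of a module into a module.

\subsection{Fock modules}

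Let $[\la_n,\la_m]=\delta_{n+m,0}\,\kappa_n/n$ for $n,m\ne0$, and let
$Y(z)=\no{\exp\sum_{n\ne0}\la_nz^{-n}}$. For $y\in\C^\times$ the space
$\F(y)=\C[\la_{-1},\la_{-2},\dots]\ket y$ is a module \cite{BL,HJKOS}, on which
$T=\Lambda_++\Lambda_0+\Lambda_-$ with
\[
\Lambda_\pm(z)=y^{\pm1}\no{Y(x^{\pm3/2}z)^{\pm1}},\qquad
\Lambda_0(z)=-\frac{\br{qx}}{\br x}\no{Y(x^{1/2}z)Y(x^{-1/2}z)^{-1}} .
\]
The eigenvalue of $T_0$ on $\ket y$ is $\la(y)=y+y^{-1}-\br{qx}/\br x$. The
anti-involution $\la_n\mapsto-\la_{-n}$ gives $\F(y)^*\cong\F(1/y)$. For
$l,k\in\Z$ set
\[
y_{l,k}=t^{-l/2}q^k,\quad \tilde y_{l,k}=-t^{-l}q^{k/2},\quad
\la_{l,k}=\la(y_{l,k}),\quad\tilde\la_{l,k}=\la(\tilde y_{l,k}),\quad
\F_{l,k}=\F(y_{l,k}).
\]
The last three symbols have the same meaning as in \cite{HJKOS}.

\subsection{Verma modules}

A \emph{singular vector of weight $\la$} is a nonzero homogeneous vector killed
by all $T_n$ with $n>0$, on which $T_0$ acts by $\la$. Let $M(\la)$ be the
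universal module generated by such a vector $\ket\la$, and let
$\Gamma_y:M(\la(y))\to\F(y)$ be the canonical map. For a partition $\mu$ write
$T_{-\mu}=T_{-\mu_1}T_{-\mu_2}\cdots$, and likewise $\la_{-\mu}$. Let
$\Gamma_{y,N}$ be the matrix expressing the vectors $T_{-\mu}\ket y$ of level
$N$ in the basis $\la_{-\nu}\ket y$.

For a series $\xi(z)=\sum\xi_nz^n$ with commuting coefficients, the coefficient
of $z^\mu$ in
\begin{equation}\label{tri}
\prod_{i<j}f(z_j/z_i)^{-1}\prod_i\xi(z_i)
\end{equation}
is $\xi_\mu=\prod\xi_{\mu_i}$ plus terms higher in the dominance order. Taking
$\xi(z)=\exp\sum_{n>0}\la_{-n}z^n$, we see that the vectors $Y_{-\mu}\ket y$
are related to the $\la_{-\nu}\ket y$ by a product of two unitriangular
matrices. Let $\pt(N)$ be the number of partitions of $N$. Exactly $\pt(N-lk)$
of them have at least $k$ parts equal to $l$. Therefore
\begin{equation}\label{lead}
\det\Gamma_{y,N}\in x^{3N\pt(N)/2}y^{e}+\sum_{-e\le i<e}\C y^i,
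\qquad e=\sum_{l,k\ge1,\ lk\le N}\pt(N-lk).
\end{equation}

\begin{lem}\label{lem:verma}
\begin{enumerate}
\item[(i)] The vectors $T_{-\mu}\ket\la$ form a basis of $M(\la)$. The matrix
elements of $T_n$ lie in $R[\la]$, where $R$ is the ring of rational functions
of $q^{1/4},t^{1/4}$ regular on our parameter domain.
\item[(ii)] A singular vector of given level and weight in $M(\la)$ is unique
up to a scalar.
\item[(iii)] A nonzero homomorphism between Verma modules is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Define $M$ over $R[\la]$, and filter it by the number of generators applied to
$\ket\la$. In $\operatorname{gr}M$ the right hand side of \eqref{rel} vanishes,
and so does $T_0\ket\la$. Hence
$\prod_{i<j}f(z_j/z_i)\,T(z_1)\cdots T(z_n)\ket\la$ is symmetric. It contains
only positive powers of $z_n$, and thus of every $z_i$. Its coefficients
$\xi_\mu$ span $\operatorname{gr}M$, and by \eqref{tri} so do the
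$T_{-\mu}\ket\la$. The latter are independent over $R[\la]$ by \eqref{lead}.
Specializing, we get (i).

At any value of the parameters we can now identify $\operatorname{gr}M$ with
$\C[\xi_1,\xi_2,\dots]$. With $\xi(z)=\sum_{n>0}\xi_nz^n$, the action is
\[
T(z)P=\xi(z)\,\theta_z(P),\qquad
\theta_z=\exp\sum_{j>0}\frac{\kappa_j}{j}z^{-j}\partial_j .
\]
Here $\partial_j$ is the derivation $\xi_n\mapsto\xi_{n-j}$, with $\xi_n=0$ for
$n\le0$. Let $P$ be the symbol of a singular vector of level $N$. Then
$\xi(z)\theta_z(P)$ contains only positive powers of $z$. Its lowest term shows
that $\theta_z(P)=P$. Since $\kappa_j\ne0$, we get $\partial_jP=0$ for all $j$.
If the last variable occurring in $P$ were $\xi_n$ with $n\ge2$, then
$\partial_{n-1}P=\xi_1\partial P/\partial\xi_n$ would not vanish. So $P$ is a
multiple of $\xi_1^N$, which gives (ii). The corresponding homomorphism induces
multiplication by $P$ on $\operatorname{gr}M$, which gives (iii).
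\end{proof}

\section{BRST charges}

Up to its zero mode and the sign of its argument, the screening current $x_+$
of \cite{HJKOS} is
\[
S(w)=\no{\Psi(w)\Psi(xw)^{-1}\Psi(w/x)^{-1}},\qquad
\Psi(w)=\no{\exp\sum_{n\ne0}\frac{\la_n}{\br{q^n}}w^{-n}} .
\]
We identify all Fock spaces as modules over the oscillators. Fix $n\ge1$ and
$\sigma,k$ such that
\[
\sigma=1,\ k\in\Z,\qquad\text{or}\qquad
\sigma=-1,\ k\in\tfrac12\Z,\ n\text{ even}.
\]
Put $\Xi=k+\frac{n-1}2+\Z$ and introduce the formal series
\begin{equation}\label{phi}
\phi(v)=\sum_{\nu\in\Xi\setminus\{0\}}\phi_\nu v^\nu,\qquad
\phi_\nu=\frac{x^{-\nu}+\sigma(qx)^\nu}{1-\sigma q^\nu}=-\phi_{-\nu}\ne0 .
\end{equation}
The four choices of $(\sigma,\Xi)$ are the four spin structures. Let $\Pf_n(w)$
be the Pfaffian of the matrix $(\phi(w_i/w_j))_{1\le i,j\le n}$. For odd $n$ the
matrix is first bordered by a last column of $1$'s and a last row of $-1$'s,
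with $0$ in the corner. We put $\Pf_0=1$.

Let $\rho=\max(1,1/x)$ and $\K=\{w:\rho^{-1/2}\le|w_i|\le\rho^{1/2}\}$. For a
Laurent series $G$ with exponents in $\Xi^n$ which converges near $\K$, define
\[
\I_n[G]=\CT\bigl(\Pf_n(w)\,G(w)\bigr),
\]
where $\CT$ is the constant term. Since $\phi_\nu=O(\rho^{|\nu|})$, Cauchy's
estimates show that this sum converges absolutely. They also show that it is
continuous under uniform convergence of $G$ near $\K$. Set
\[
D(v)=\br v\frac{(qxv,qx/v)_\infty}{(tv,t/v)_\infty},\qquad
W=\prod_iw_i^k\prod_{i<j}D(w_i/w_j),\qquad
\bS=\no{S(w_1)\cdots S(w_n)} .
\]
As $t\rho<1$ and $qx\rho<1$, the function $D(v)/\br v$ has neither zeros nor
poles for $\rho^{-1}\le|v|\le\rho$. We define the \emph{BRST charge} by its
matrix elements:
\begin{equation}\label{Q}
Q^\sigma_{n,k}=\I_n[W\bS]:\ \F(\sigma t^{-n/2}q^k)\longrightarrow
\F(\sigma t^{n/2}q^k).
\end{equation}
It lowers the level by $nk$.

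\begin{thm}\label{thm:Q}
\begin{enumerate}
\item[(i)] $Q^\sigma_{n,k}$ commutes with $T(z)$.
\item[(ii)] $Q^\sigma_{n,k}\ne0$.
\item[(iii)] There is a neighborhood of the diagonal $q=t$ in which the
following holds. If $k>0$, the image of $Q^\sigma_{n,k}$ contains the highest
weight vector. If $k<0$, its kernel does not contain the highest weight vector.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is proved in appendix \ref{app:T}. Let $\nu_1,\dots,\nu_n$ be the $n$
elements closest to the origin in $\Xi$ (for odd $n$) or in
$\Xi\setminus\{0\}$ (for even $n$). Then $\Delta=\det(w_i^{\nu_j})$ satisfies
\begin{equation}\label{alt}
\I_n[\Delta]=\pm\,n!\prod_{\nu_j>0}\phi_{\nu_j}\ne0 .
\end{equation}
The coefficients of $\bS$, as a normally ordered series in the oscillators,
span the symmetric Laurent polynomials in $w$. So $Q^\sigma_{n,k}=0$ would give
$\I_n[WP]=0$ for all such polynomials $P$. By continuity the same would hold
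for every symmetric $P$ holomorphic near $\K$. The choice $P=\Delta/W$
contradicts \eqref{alt}. This proves (ii).

For (iii) it suffices to find a symmetric polynomial $P$ with $\I_n[WP]\ne0$,
in the $w_i^{-1}$ if $k>0$ and in the $w_i$ if $k<0$. This number is continuous
in $(q,t)\in(0,1)^2$, the diagonal included. On the diagonal $D(v)=\br v$, so
$P=\Delta/W|_{t=q}$ is a Schur polynomial of the required kind. Now use
\eqref{alt}.
\end{proof}

\section{Kac determinant}

Let $G_N(\la)$ be the Gram matrix of the contravariant form on $M(\la)$ in the
basis $T_{-\mu}\ket\la$, $|\mu|=N$, where $\ket\la$ has norm $1$. Part (ii)
below is the formula conjectured in \cite[section 3.4]{HJKOS}.

\begin{thm}\label{thm:kac}
With products taken over $l,k\ge1$, $lk\le N$, we have
\begin{enumerate}
\item[(i)] $\det\Gamma_{y,N}=x^{3N\pt(N)/2}
\prod\bigl(y^{-1}(y-y_{l,k})(y-\tilde y_{l,k})\bigr)^{\pt(N-lk)}$,
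\item[(ii)] $\det G_N(\la)=
\prod\bigl(\kappa_l(\la-\la_{l,k})(\la-\tilde\la_{l,k})\bigr)^{\pt(N-lk)}$.
\item[(iii)] For $l,k\ge1$, the module $M(\la_{l,k})$ has a singular vector of
level $lk$ and weight $\la_{-l,k}=\la_{l,-k}$. Locally it can be chosen
analytic in $(q,t)$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (i) by induction on $N$. Both sides are rational in $q^{1/4},t^{1/4}$.
We may therefore assume that $\beta$ is irrational, and that
Theorem \ref{thm:Q} (iii) applies to the finitely many charges used below. The
numbers $y_{l,k},\tilde y_{l,k}$ ($l,k\in\Z$) are then distinct. For $l,k\ge1$
consider
\[
Q^+_{l,k}:\F(y_{l,k})\to\F(y_{-l,k}),\qquad
Q^-_{2l,k/2}:\F(\tilde y_{l,k})\to\F(\tilde y_{-l,k}).
\]
Each lowers the level by $lk$. So it kills the highest weight vector, and with
it the image of $\Gamma$. Its image contains the highest weight vector of the
target. By the induction hypothesis it then contains the whole level $N-lk$.
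Hence $\Gamma_{y,N}$ has corank at least $\pt(N-lk)$ at $y=y_{l,k}$ and at
$y=\tilde y_{l,k}$. By \eqref{lead} these zeros determine $\det\Gamma_{y,N}$.

The contravariant form is the composite
$M\to\F(y)\cong\F(1/y)^*\to M^*$. So (i) gives (ii) up to a factor independent
of $\la$. As $y\to\infty$ only $\Lambda_+$ contributes to the leading term.
Apply \eqref{tri} on both sides of the form. The leading coefficient of
$\det G_N$ becomes the Gram determinant of the oscillator monomials,
\[
\prod_{|\mu|=N}\prod_lm_l(\mu)!\,(\kappa_l/l)^{m_l(\mu)}
=\prod(k\kappa_l/l)^{\pt(N-lk)}=\prod\kappa_l^{\pt(N-lk)},
\]
where $m_l(\mu)$ is the multiplicity of $l$ in $\mu$. This proves (ii).

For generic parameters as above, $Q^+_{l,-k}\ket{y_{l,-k}}$ is a singular
vector in $\F_{-l,-k}$, and $\F_{-l,-k}\cong M(\la_{l,k})$ by (i). The
conditions in (iii) form a homogeneous linear system with coefficients in $R$.
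It has a nonzero solution on a Zariski dense set, hence everywhere. By
Lemma \ref{lem:verma} (ii) its rank is constant, so the solution is locally
analytic.
\end{proof}

\section{Felder complex}

\subsection{Main theorem}

From now on $\beta=p'/p$, where $p,p'\ge2$ are coprime. Equivalently,
$r=2p'/(2p'-p)$. Regime $2^+$ of the dilute $A_L$ model is $(p,p')=(L,L+1)$. We
have $\F_{l+p,k+p'}=\F_{l,k}$, and we give the highest weight vector of
$\F_{l,k}$ the degree $(p'l-pk)^2/4pp'-1/24$.

Fix $1\le l\le p-1$ and $1\le k\le p'-1$. Set
\[
l_{2i}=l-2ip,\quad l_{2i+1}=-l-2ip,\qquad n_{2i}=l,\quad n_{2i+1}=p-l,
\]
and let $C_{l,k}$ be the sequence of degree-preserving homomorphisms
\[
X_j=Q^+_{n_j,\,k+jp'}:\ F_j\longrightarrow F_{j+1},\qquad
F_j=\F_{l_j,k}\qquad(j\in\Z).
\]

\begin{thm}\label{thm:main}
For every $0<q<1$ the following hold.
\begin{enumerate}
\item[(i)] $X_jX_{j-1}=0$, and $H^j(C_{l,k})=0$ for $j\ne0$.
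\item[(ii)] $H^0(C_{l,k})$ is the irreducible module of highest weight
$\la_{l,k}$. Its character is the Virasoro minimal character
$\chi_{l,k}=\sum_j(-1)^j\ch F_j$.
\item[(iii)] Every degree-preserving homomorphism $F_j\to F_{j+1}$ is a
multiple of $X_j$.
\end{enumerate}
\end{thm}

The proof occupies the next three subsections. The only properties of $X_j$
that it uses are (i) and (ii) of Theorem \ref{thm:Q}.

\subsection{Composition factors of Verma modules}

Put $y_a=y_{l_a,k}$, and let $d_a$ be the lowest degree of $F_a$. Let $M_a$ be
$M(\la(y_a))$ with lowest degree $d_a$, and let $L_a$ be its irreducible
quotient. Composition factors are counted as usual by local composition series,
that is, by finite filtrations whose quotients are irreducible or vanish up to
a given degree. Set
\[
J_a=\{a\}\cup\{c\in\Z:|c|>|a|\},\qquad B_a=\{|a|+1,|a|+3,|a|+5,\dots\}.
\]

We list the zeros in Theorem \ref{thm:kac} (i) at $y_a^{\pm1}$. The negative
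numbers $\tilde y_{m,n}$ do not contribute. For $m,n\ge1$ we have
\begin{align*}
y_{m,n}=y_a&\iff(m,n)=(l_a+sp,\ k+sp'),\quad s\ge\max(a,0),\\
y_{m,n}=y_a^{-1}&\iff(m,n)=(-l_a+sp,\ -k+sp'),\quad s\ge\max(1-a,1).
\end{align*}
In the first case $y_{-m,n}=y_b$, where $b=1-a+2s$ runs over $B_a$. In the
second $y_{m,-n}=y_b$, where $b=1-a-2s$ runs over $-B_a$. In both cases
$d_b=d_a+mn$. In particular $d_a<d_c$ for $|a|<|c|$. Moreover $d_a\ne d_{-a}$
for $a\neq0$, since equality would force $p\mid l$. So all $d_a$ are distinct.
By Theorem \ref{thm:kac} (iii) and Lemma \ref{lem:verma}, $M_a$ contains
exactly one copy of $M_c$ for each $c\in J_a$. We denote its generator by $v_c$.

We recall the Jantzen filtration. Let $\Gamma:A\to B$ be a homomorphism of
modules over $\C[[\epsilon]]$ which are free in each degree, and suppose that
its determinant is nonzero in each degree. Let $A^j$ be the image of
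$\Gamma^{-1}(\epsilon^jB)$ in $A/\epsilon A$. Let $B_{(j)}$ be the image of
$B\cap\epsilon^{-j}\Gamma A$ in $B/\epsilon B$. The Smith normal form shows that
\begin{equation}\label{jan}
A^j/A^{j+1}\cong B_{(j)}/B_{(j-1)},\qquad
\sum_{j\ge1}\dim A^j=\operatorname{ord}_\epsilon\det\Gamma
\quad\text{in each degree}.
\end{equation}
A composition factor of $A^j/A^{j+1}$ is said to have \emph{depth} $j$. We
always deform by $y=y_ae^\epsilon$. For $\Gamma_{y^{\pm1}}$ we obtain
\begin{equation}\label{sum}
\sum_{j\ge1}\ch A^j=\sum_{b\in\pm B_a}\ch M_b .
\end{equation}

\begin{lem}\label{lem:mult}
The composition factors of $M_a$ are the $L_c$ with $c\in J_a$, each occurring
once.
\end{lem}

\begin{proof}
Let $M_a^j$ be the Jantzen filtration of the contravariant form. Then $M_a^1$
is the maximal submodule, each layer has a nondegenerate contravariant form, and
\begin{equation}\label{sum2}
\sum_{j\ge1}\ch M^j_a=\sum_{b\in B_a\cup-B_a}\ch M_b .
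\end{equation}
We show in addition that $L_c$ has depth $|c|-|a|$. We treat the factors with
lowest degree $d$ by induction on $d$, and for fixed $d$ by descending
induction on $|a|$. There is nothing to prove if $d\le d_a$, so let $d>d_a$.

The number of $b\in B_a\cup-B_a$ with $c\in J_b$ is $\max(|c|-|a|,0)$. Hence
the factors with lowest degree below $d$ contribute equally to the two sides of
\eqref{sum2}. Compare the terms of degree $d$. The depths of the factors of
$M_a$ with lowest degree $d$ add up to $n=|c|-|a|$ if $d=d_c$ with $c\in J_a$,
and to $0$ otherwise. All these depths are positive. So it suffices to prove
that $v_c\in M_a^n$. This is clear for $n=1$.

Let $n=2$ and $b=|a|+1$. Then $v_c\in M_b\cap M_{-b}$. Fix $q$, and view the
Gram matrix $G$ at the level of $v_c$ as a function of $(\beta,\log_qy)$. By
Theorem \ref{thm:kac} (iii), the submodules $M_b$ and $M_{-b}$ deform inside
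the radical along two lines
\[
\log_qy=k_1-m_1\beta,\qquad \log_qy=m_2\beta-k_2\qquad(m_1,m_2>0).
\]
Along each line, $v_c$ therefore extends to an analytic solution of $Gv=0$.
Differentiating gives $(\partial G)v_c\in\operatorname{Im}G$ for two independent
directions $\partial$, hence for $\partial=\partial/\partial\epsilon$. This
means that $v_c\in M^2_a$.

Let $n\ge3$ and $b=|c|-1$. By induction $v_b$ has depth $n-1$, so
$v_c\in M_b\subset M_a^{n-1}$. Suppose that $v_c$ is nonzero in
$V=M_a^{n-1}/M_a^n$. Let $V'\subset V$ be generated by the vectors of degree
less than $d$. Then $v_c\in V'$. Being singular, $v_c$ is also orthogonal to
$V'$. By nondegeneracy $V'\ne V$ in degree $d$. Thus $V'$ and $V/V'$ each have
a factor with lowest degree $d$. This gives $2(n-1)\le n$, a contradiction.
\end{proof}

\subsection{Structure of Fock modules}

By \eqref{jan}, $F_a$ has the same factors as $M_a$. In a multiplicity-free
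module, inclusions, sums and intersections of submodules correspond to
inclusions, unions and intersections of their sets of factors. For distinct
factors $L_c,L_e$, write $c\to e$ if every submodule having the factor $L_c$
has the factor $L_e$. This relation is unchanged on passing to a subquotient
containing both factors, and it is reversed by duality. The relations $c\to e$
and $e\to c$ cannot both hold, since a local composition series separates the
two factors. In $M_a$ we have $c\to e$ whenever $|c|<|e|$, because a submodule
having the factor $L_c$ contains $M_c$.

\begin{lem}\label{lem:fock}
Let $c,e\in J_a$ with $|e|=|c|\pm1$ and $c-a$ odd. Then in $F_a$ we have
$c\to e$ if $c>0$, and $e\to c$ if $c<0$.
\end{lem}

\begin{proof}
Write $|c|-|a|=2i+1$. Since the $d_c$ are distinct, \eqref{sum} and
Lemma \ref{lem:mult} determine the depths for the two maps
$\Gamma_y:M_a\to F_a$ and $\Gamma_{1/y}:M_a\to F_a^*$. For both maps, $L_e$ has
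depth $i$ if $|e|=|c|-1$, and $i+1$ if $|e|=|c|+1$.

Let $c>0$. Then $L_c$ has depth $i+1$ for $\Gamma_y$ and depth $i$ for
$\Gamma_{1/y}$. If $|e|=|c|+1$, both factors lie in one layer for $\Gamma_y$.
By \eqref{jan} this layer is a subquotient of both $M_a$ and $F_a$, so $c\to e$
in $F_a$. If $|e|=|c|-1$, they lie in one layer for $\Gamma_{1/y}$. Then
$e\to c$ in $F_a^*$, so again $c\to e$ in $F_a$. For $c<0$ the two maps
exchange roles.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $X:F_a\to F_{a+1}$ be any nonzero degree-preserving homomorphism. Let
$\Sigma\subset J_a\cap J_{a+1}$ index the factors of its image. We claim that
$\Sigma$ equals
\[
\Sigma_a=\{c\in J_a\cap J_{a+1}:\ (-1)^{c-a}c<0\}.
\]
Suppose that $c\in\Sigma\setminus\Sigma_a$, and put $e=c+\operatorname{sgn}c$.
By Lemma \ref{lem:fock}, $c\to e$ in $F_{a+1}$ and $e\to c$ in $F_a$. The first
relation gives $e\in\Sigma$. Both relations then hold in the image, which is
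impossible. Hence $\Sigma\subset\Sigma_a$.

The set $\Sigma_a$ has one element of each absolute value
$\ge\max(|a|,|a+1|)$, and the signs alternate. If $c>0>e$ are consecutive
elements, then $c\to e$ in both $F_a$ and $F_{a+1}$. The image is a submodule
of $F_{a+1}$, so $c\in\Sigma$ implies $e\in\Sigma$. The kernel is a submodule
of $F_a$, so $c\notin\Sigma$ implies $e\notin\Sigma$. As $\Sigma$ is not empty,
the claim follows.

By Theorem \ref{thm:Q} the claim applies to every $X_a$. Now
\[
J_a=\Sigma_{a-1}\sqcup\Sigma_a\quad(a\ne0),\qquad
J_0=\Sigma_{-1}\sqcup\{0\}\sqcup\Sigma_0 .
\]
Hence $\operatorname{Im}X_{a-1}\subset\operatorname{Ker}X_a$, and the quotient
is $0$ for $a\ne0$ and $L_0$ for $a=0$. This proves (i) and (ii).

Finally, $X$ and $X_a$ have the same kernel and the same image, and the lowest
component of the image is a line. Some combination $X-\gamma X_a$ vanishes in
that degree. Its image lacks one of the factors in $\Sigma_a$, so it is zero by
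the claim. This proves (iii). \qed

\subsection{Application to the dilute $A_L$ models}\label{sub:dil}

Let $L\ge3$ be odd and $(p,p')=(L,L+1)$. In \cite[Proposition 3.1]{HJKOS} the
differentials are written as integrals of
$x_+(z_1)\cdots x_+(z_n)H_n(u_1,\dots,u_n)$, where $z_i=x^{2u_i}$ and
$1\le n\le L-1$. The kernel $H_n$ is defined by a product in a
Feigin--Odesskii algebra.

\begin{prop}\label{prop:comp}
On $\F_{n,k}$ $(k\in\Z)$ this integrand is a nonzero multiple of
$\Pf_n(w)W\bS$, where $w_i=-z_i$ and $\sigma=1$. Here $\phi$ stands for the sum
of the meromorphic continuations of the two series that make up \eqref{phi}.
\end{prop}

In each ratio $z_i/z_j$ the integrand has poles at $x^{-1}q^m$ and $tq^m$
($m\ge0$), and at their reciprocals. The functional $\I_n$ puts the former
inside the contour and the latter outside. The contour is written in
\cite{HJKOS} as a torus $|z_1|=\dots=|z_n|$. Taken literally, this would
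exchange the sides of the two poles $x^{\pm1}$. We read it as the separating
contour given by $\I_n$. This is what products of screening operators require,
since $x_+(z_1)x_+(z_2)$ converges for $|z_2/z_1|<x$. It is also the rule used
in \cite{HJKOS} for the VO's of type II. With this reading their complex is
$C_{l,k}$, and Theorem \ref{thm:main} proves their hypothesis on its cohomology.

The VO's of type I, $\Phi_\ve(z):\F_{l,k}\to\F_{l,k-\ve}$ ($\ve=0,\pm1$), are
defined for $x<1$ and odd $l$. We recall them in appendix \ref{app:VO}.

\begin{prop}\label{prop:VO}
Let $p<2p'$ and $p'\ge4$, let $l$ be odd, and let $1\le k,\,k-\ve\le p'-1$. Then
$\Phi_\ve(z)X_j=(-1)^{n_j\ve}X_j\Phi_\ve(z)$ on $C_{l,k}$.
\end{prop}

Both propositions are proved in appendix B. It follows that the VO's act
between the irreducible modules $H^0(C_{l,k})$. Traces of their products over
$H^0$ are alternating sums of traces over the $F_j$, as assumed in
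\cite[section 4]{HJKOS}.

\section{Fused currents}

\subsection{Reduction relations}

In this section $p=3$, and we put $N=2p'-3$. Then $q^N=x^6$, and $x^j\in q^\Z$
for an integer $j$ only if $6\mid j$. The dilute $A_3$ model is $N=5$. The fused
currents, denoted by $T_m(u)$ in \cite{HJKOS}, are $\T_0=\mathrm{id}$ and
\[
\T_m(z)=\prod_{i<j}f(z_j/z_i)\;T(z_1)\cdots T(z_m)\Big|_{z_i=q^{(m+1)/2-i}z}.
\]
By \eqref{LL}, the matrix elements of the product on a Fock module are rational
functions, regular at this point. So $\T_m$ acts on every subquotient, and its
action depends only on the module structure. For $s=0,1,2$ put
\[
g_s(m)=\prod_{i=0}^{m-1}\frac{\br{q^{i+1}x^{1-s}}}{\br{q^ix^{-1-s}}}
=\prod_{i=0}^{m-1}\ma{ir^*-\tfrac{1+s}2}^{-1},\qquad
\ma u=\frac{\br{x^{2u}}}{\br{tx^{2u}}}.
\]
These numbers are finite and nonzero.

\begin{thm}\label{thm:red}
For $0\le m\le N$, $l=1,2$ and $1\le k\le p'-1$, the current
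\[
\mathcal D(z)=\frac{\T_m(z)}{g_1(m)g_2(m)}+\frac{\T_{N-m}(z)}{g_1(N-m)g_2(N-m)}
\]
vanishes on $H^0(C_{l,k})$.
\end{thm}

For $N=5$, the cases $m=4,5$ are parts (ii), (iii) of
\cite[Conjecture 5.11]{HJKOS}. The case $m=3$ reads
\[
\T_3(z)=\frac{-\T_2(z)}{\ma{\frac2{10}}\ma{-\frac3{10}}}.
\]
This is part (i), with the printed factor $\ma{\frac3{10}}$ replaced by
$-\ma{-\frac3{10}}$. As a check, let $x\to1$. By \eqref{Tm} below, the highest
weight matrix elements of $\T_3$ and $\T_2$ tend to $182/5$ and $14/15$. Their
ratio is $39$, the limit of our constant, while the printed constant tends to
$57$.

\subsection{Free field formula}

Take $z>0$ and put
\[
\zeta=x^{3/2}q^{-m/2}z,\qquad\zeta'=x^{-3/2}q^{m/2}z,\qquad
V=\no{\Psi(\zeta)\Psi(\zeta')} .
\]
The substitution $m\mapsto N-m$ exchanges $\zeta$ and $\zeta'$.

\begin{lem}
On $\F(y)$ we have, with $a,b,c\ge0$,
\begin{equation}\label{Tm}
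\frac{\T_m(z)}{g_1(m)g_2(m)}=\sum_{a+b+c=m}
\frac{y^{a-c}\,g_0(b)g_2(b)\ \no{VS(x^{-1}q^a\zeta)S(x^{-2}q^{a+b}\zeta)}}
{g_1(a)g_1(b)g_1(c)g_2(a+b)g_2(b+c)} .
\end{equation}
\end{lem}

\begin{proof}
Order the arguments $z_i$ by increasing powers of $q$, and use \eqref{LL}.
Since $\Omega(1/qx)=0$, only the words $\Lambda_+^a\Lambda_0^b\Lambda_-^c$
survive. The identity $Y(z)=\no{\Psi(q^{-1/2}z)\Psi(q^{1/2}z)^{-1}}$ gives
their exponentials. Because $\Omega(q^dx^{-s})=g_s(d+1)g_s(d-1)/g_s(d)^2$, the
factors with $s=0,1,2$ telescope respectively to
\[
\frac{g_0(b)}{g_0(1)^b},\qquad\frac{g_1(m)}{g_1(a)g_1(b)g_1(c)},\qquad
\frac{g_2(m)g_2(b)}{g_2(a+b)g_2(b+c)} .
\]
Finally $g_0(1)=-\br{qx}/\br x$ is the coefficient in $\Lambda_0$.
\end{proof}

\subsection{A coboundary}

\begin{lem}\label{lem:cob}
In $C_{2,k}$, each homogeneous component of $\mathcal D(z)\ket{y_{2,k}}$ lies
in the image of $X_{-1}$.
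\end{lem}

\begin{proof}
Here $X_{-1}=\CT\,w^{k-p'}S(w)$ and $y=y_{2,k}=t^{1/2}q^{k-p'}$. Integrals and
residues are taken with the measure $dw/2\pi iw$. Write $w=\zeta x^{2u}$ and set
\[
\omega(w)=w^{k-p'}\psi(\zeta/w)\psi(\zeta'/w),\qquad
h(u)=\frac{[u]^*[u+\frac32]^*}{[u-\frac12]^*[u+1]^*},
\]
with $\psi$ as in \eqref{SS}. The function $w^{-2\beta}h(u)$ is single-valued.
Since $3=Nr^*$, the function $h$ has the periods $r^*$ and $3/2$. Everything
below is therefore symmetric in $\zeta,\zeta'$. With $a\ge0$, put
\[
\cA=\{x^{-1}q^a\zeta,\ x^{-1}q^a\zeta'\},\quad
\cB=\{xq^{-a}\zeta,\ xq^{-a}\zeta'\},\quad\cE=\{x^{-1}q^a,\ tq^a\}.
\]
Let $C$ be a contour with $\cA$ and $0$ inside and $\cB$ outside. Consider
\[
U=\oint_C\omega(w)w^{-2\beta}h(u)\,\no{VS(w)}\ket{y_{4,k}} .
\]
A coordinate of $X_{-1}U$ has the form
\[
Z=\oint_{w_2\in C}\oint_{|w_1|\gg1}I,\qquad
I=\omega(w_1)\omega(w_2)\,\varpi(w_2/w_1)\,w_2^{-2\beta}h(u_2)\,P(w_1,w_2).
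\]
Here $P$ is the same coordinate of $\no{VS(w_1)S(w_2)}\ket y$, which is a
symmetric polynomial. The poles of $I$ are simple, and lie on $w_1\in\cA$,
$w_2\in\cA\cup\cB$ and $w_1/w_2\in\cE$.

\emph{Step 1.} Put $\tilde I(w_1,w_2)=I(w_2,w_1)$ and $I_0=I+\tilde I$. We claim
that
\begin{equation}\label{I0}
I_0=\varphi(w_1/w_2)\,P(w_1,w_2)\prod_{i=1,2}w_i^k\,\psi(w_i/\zeta)\psi(w_i/\zeta')
\end{equation}
for some meromorphic $\varphi$. Divide $I_0$ by the last two factors, and use
\eqref{SD}, \eqref{psi} and $3\beta=p'$. The quotient is a constant times
$D(w_1/w_2)F(u_1,u_2)/\bigl(h_0(u_1)h_0(u_2)\bigr)$, where $u_{ij}=u_i-u_j$ and
\[
F=\frac{[u_{12}+1]^*}{[u_{12}+\frac12]^*}h(u_2)
-\frac{[u_{21}+1]^*}{[u_{21}+\frac12]^*}h(u_1),\qquad
h_0(u)=\frac{[u+\frac12]^*[u+2]^*}{[u-\frac12]^*[u+1]^*}.
\]
We have $h(-\frac12)=1$, and at $u_2=-\frac12$ both terms of $F$ equal
$[u_1+\frac32]^*/[u_1+1]^*$. By periodicity and antisymmetry, $F$ vanishes at
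all zeros of $h_0(u_1)h_0(u_2)$. For a fixed generic ratio $w_1/w_2$, the
quotient is thus holomorphic in $w_2\in\C^\times$ and invariant under
$w_2\mapsto qw_2$. So it is constant, which proves \eqref{I0}.

\emph{Step 2.} For generic $w_2$, integrate $I,\tilde I,I_0$ over $w_1$, with
$\cA\cup\cE w_2$ inside the contour and $\cB\cup\cE^{-1}w_2$ outside. We obtain
meromorphic functions $J,\tilde J$ and $J_0=J+\tilde J$ of $w_2$. By definition
$\oint_CJ=Z$.

The integral of $\tilde J$ over a large circle is also $Z$. The contour for
$\tilde I$ is pinched only at $w_2\in\cE\cA$, which produces at most simple
poles. The points of $\cE\cA$ outside $\cB$ are zeros of $\omega(w_2)$. Hence
$\oint_C\tilde J=Z-\sum_{\cB}\res\tilde J$.

By \eqref{I0}, $J_0=O(w_2^{2k})$ at the origin, so its integral over a small
circle vanishes. The contour for $I_0$ is pinched only at
$w_2\in\cE^{-1}\cB$. The points of this set outside $\cA$ are zeros of
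$\psi(w_2/\zeta)\psi(w_2/\zeta')$. Hence $\oint_CJ_0=\sum_{\cA}\res J_0$.
Together these give
\begin{equation}\label{2Z}
2Z=\sum_{\cA}\res J_0+\sum_{\cB}\res\tilde J .
\end{equation}

In both sums the contributing pinches correspond to the pairs
$(w_1,w_2)\in\cB\times\cA$ with $w_1/w_2\in\cE$, the variables being exchanged
for $\tilde J$. These pairs are
\begin{equation}\label{pts}
w_1=x^{-2}q^{a+b}\zeta,\quad w_2=x^{-1}q^a\zeta\qquad(a,b\ge0,\ a+b\le m),
\end{equation}
and the same with $\zeta',N-m$ in place of $\zeta,m$. The polar part at a pinch
is that of the residue at the inner pole. Since $\tilde I$ has no pole along
$w_1/w_2\in\cE$, each contribution is an iterated residue of $I$. Exactly two
polar divisors of $I$ pass through each of these points, so the order of the
residues is immaterial. The two sums in \eqref{2Z} are therefore equal, and $Z$
is the sum of the double residues of $I$ at these points.

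\emph{Step 3.} The definition of $\psi$ gives
\[
\psi\bigl((x^sq^{-n})^{\pm1}\bigr)=t^{\pm n/2}\,\psi(x^{\pm s})/g_s(n),
\]
where residues are meant at a pole. At the point \eqref{pts}, with $c=m-a-b$,
we have $h(u_2)=1$. The remaining factors of $I/P$ are
\[
w_1^{k-p'}w_2^{k-p'-2\beta}\,
\psi(x^2q^{-a-b})\psi(x^{-1}q^c)\psi(xq^{-a})\psi(x^{-2}q^{b+c})\,
\frac{\psi(xq^{-b})}{\psi(x^2q^{-b})\psi(q^{-b})}.
\]
The powers of $q$ and $t$ combine to $y^{a-c}$. So the double residue is the
$(a,b,c)$ term of \eqref{Tm}, times a nonzero factor independent of $a,b,c$ and
$m$. The points with $\zeta'$ give $\T_{N-m}$ in the same way. Hence $X_{-1}U$
is a nonzero multiple of $\mathcal D(z)\ket y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

By Theorem \ref{thm:main}, $H^0(C_{1,k})\cong H^0(C_{2,p'-k})$, so we may take
$l=2$. Put $f_m(v)=\prod_{i=1}^mf(q^{(m+1)/2-i}v)$. By \eqref{LL},
corresponding matrix elements of
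\[
f_m(z/w)\,T(w)\T_m(z)\qquad\text{and}\qquad f_m(w/z)\,\T_m(z)T(w)
\]
are expansions of the same rational function. From $q^N=x^6$ we get
\[
\frac{f_m(v)}{f_{N-m}(v)}=\exp\Bigl(-\sum_{n>0}
\br{t^n}\br{q^{mn}x^{-3n}}(x^{n/2}+x^{-n/2})\frac{v^n}n\Bigr).
\]
This function is rational and invariant under $v\mapsto1/v$. So the same
exchange relation holds with $\mathcal D$ in place of $\T_m$. It follows that
the vectors of $H^0$ killed by $\mathcal D(z)$ form a submodule. It contains
the highest weight vector by Lemma \ref{lem:cob}. Since $H^0$ is irreducible,
it is all of $H^0$. \qed

\appendix

\section{Operator product expansions}

Write $AB=\dbr{AB}\,\no{AB}$, and put
\[
\chi(v)=\frac{\br{t^{-1/2}v}}{\br{t^{1/2}v}},\quad
\psi(v)=\frac{(qxv)_\infty}{(v/x)_\infty},\quad
\varpi(v)=\frac{\psi(v)}{\psi(xv)\psi(v/x)},\quad
\Omega(v)=\frac{\br{qxv}\br{v/qx}}{\br{xv}\br{v/x}} .
\]
The commutation relations of the oscillators give
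\begin{gather}
\dbr{Y(z)S(w)}=t^{-1/2}\chi(w/z),\qquad\dbr{S(w)Y(z)}=t^{1/2}\chi(w/z),\label{YS}\\
\dbr{S(w)\Psi(z)}=\psi(z/w),\qquad\dbr{S(w_1)S(w_2)}=\varpi(w_2/w_1).\label{SS}
\end{gather}
Moreover $f(z_2/z_1)\dbr{\Lambda_i(z_1)\Lambda_j(z_2)}=c_{ij}(z_2/z_1)$, where
$c_{ji}(v)=c_{ij}(1/v)$ and
\begin{equation}\label{LL}
c_{\pm\pm}=1,\quad c_{00}=\Omega(v),\quad c_{+0}=c_{0-}=\Omega(v/x),\quad
c_{+-}=\Omega(v/x)\Omega(v/x^2).
\end{equation}
We also use the following consequences of the definitions, in which
$v=w_1/w_2=x^{2u}$:
\begin{gather}
S(q^{1/2}w)=\no{S(q^{-1/2}w)\,Y(xw)Y(w)^{-1}Y(w/x)},\label{Sq}\\
\frac{D(qv)}{D(v)}=\frac{\br{qv}\br{tv}\br{v/x}}{\br v\br{qxv}\br{v/x^2}},\label{Dq}\\
w_1^{2\beta}\varpi(w_2/w_1)\frac{[u+\frac12]^*}{[u+1]^*}
=\mathrm{const}\cdot(w_1w_2)^\beta D(v),\label{SD}\\
\frac{\psi(1/v)}{\psi(v)}=-v^{2\beta}\frac{[u-\frac12]^*}{[u+\frac12]^*}.\label{psi}
\end{gather}

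\section{Properties of the BRST charges}

\subsection{Total differences}

Let $\K'$ be defined like $\K$, but with
$\rho^{-1/2}\le|w_1|\le\rho^{1/2}/q$ for the first variable.

\begin{lem}\label{lem:shift}
Let $G$ converge near $\K'$ and be antisymmetric in $w_2,\dots,w_n$. Then
\[
\I_n\bigl[G-\sigma G|_{w_1\to w_1/q}\bigr]
=(n-1)\,\I_{n-2}\bigl[\CT_wG(xw,w,\cdot)+\sigma\CT_wG(w,qxw,\cdot)\bigr].
\]
The constant terms are taken on $|w|=\rho^{1/2}$ and $|qxw|=\rho^{-1/2}$
respectively. For $n=1$ the right hand side is $0$.
\end{lem}

\begin{proof}
The left hand side is $\CT\bigl((\Pf_n-\sigma\Pf_n|_{w_1\to qw_1})G\bigr)$.
By \eqref{phi},
\[
\phi(v)-\sigma\phi(qv)=\sum_{\nu\in\Xi}\bigl((v/x)^\nu+\sigma(qxv)^\nu\bigr),
\]
except that $2$ must be subtracted when $n$ is odd. The Pfaffian is linear in
its first row. The constant $2$ contributes a Pfaffian whose first row is
proportional to the border row, and this vanishes. Now expand along the first
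row. The $n-1$ terms are equal by antisymmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Q} (i)}\label{app:T}

By \eqref{YS}, the products $T(z)\bS$ and $\bS T(z)$ between the spaces in
\eqref{Q} are the expansions at $z=\infty$ and $z=0$ of the same expression,
\begin{align*}
&\sigma q^k\prod_i\chi(x^{-3/2}w_i/z)\,\no{Y(x^{3/2}z)\bS}
-\frac{\br{qx}}{\br x}\prod_i\frac{\chi(x^{-1/2}w_i/z)}{\chi(x^{1/2}w_i/z)}\,
\no{Y(x^{1/2}z)Y(x^{-1/2}z)^{-1}\bS}\\
&\quad+\sigma q^{-k}\prod_i\chi(x^{3/2}w_i/z)^{-1}\,\no{Y(x^{-3/2}z)^{-1}\bS}.
\end{align*}
Multiply it by $Wz^mdz/z$. Then $[T_m,Q^\sigma_{n,k}]$ is $\I_n$ applied to the
sum of the residues in $\C^\times$. By symmetry this is $n$ times the
contribution of the poles attached to $w_1$. With $z_1=(q/x)^{1/2}w_1$, these
poles are $z_1$ in the first term, $z_1/q$ and $xz_1$ in the second, and
$xz_1/q$ in the third.

Put $v_j=w_1/w_j$, write $W=w_1^kW'\prod_{j>1}D(v_j)$, and set
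\[
E(v)=D(v)\frac{\br{tv}}{\br v},\qquad
\tilde E(v)=E(v)\frac{\br{v/x}}{\br{qxv}}=-E(1/qv).
\]
Both functions are regular for $t<|v|<1/qt$, and $E(1/qx)=\tilde E(x)=0$. The
residues at $z_1$ and $xz_1$ are
\begin{align*}
G_1&=\sigma q^k\br t\,z_1^m\,w_1^kW'\prod_{j>1}E(v_j)\ \no{Y(x^{3/2}z_1)\bS},\\
G_2&=\br t\,(xz_1)^m\,w_1^kW'\prod_{j>1}\tilde E(v_j)\
\no{Y(x^{3/2}z_1)Y(x^{1/2}z_1)^{-1}\bS}.
\end{align*}
They converge near $\K'$. By \eqref{Sq} and \eqref{Dq}, the residues at $z_1/q$
and $xz_1/q$ are $-\sigma G_1|_{w_1\to w_1/q}$ and
$-\sigma G_2|_{w_1\to w_1/q}$. Lemma \ref{lem:shift} now gives
\[
[T_m,Q^\sigma_{n,k}]=n(n-1)\,\I_{n-2}\bigl[\CT_wG_1(xw,w,\cdot)
+\sigma\CT_wG_2(w,qxw,\cdot)\bigr].
\]
We have $\tilde E(1/qx)=-E(x)$, and $\tilde E(v)D(qxv)=E(xv)D(v)$ by
\eqref{Dq}. Together with \eqref{Sq} these identities give
\[
G_1(xw,w,\cdot)=-\sigma G_2(w,qxw,\cdot).
\]
The function $E(xv)D(v)$ is a constant times
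$(1-1/v)(qxv,q/v)_\infty/(qtxv,t/v)_\infty$. It is regular for
$1\le|v|\le1/qx$, and this annulus contains $v=w/w_j$ on both circles of
integration. So the two constant terms cancel. \qed

\subsection{Proof of Proposition \ref{prop:VO}}\label{app:VO}

Here $x<1$. We recall the VO's from \cite[sections 3.2, 3.3]{HJKOS}. Put
\[
\Phi(z)=\no{\exp\Bigl(-\sum_{n\ne0}\frac{\la_n}{\br{t^n}}z^{-n}\Bigr)},\qquad
S'(z)=\no{\Phi(z)\Phi(xz)^{-1}\Phi(z/x)^{-1}} .
\]
On $\F(t^\eta)$ one has $\Phi_-(z)=z^{\eta+r^*/2r}\Phi(z)$ and
$x_-(z)=z^{-\eta+r^*/2r}S'(z)$. These operators multiply $y$ by $q$ and $q^{-1}$
respectively. Let $[u]$ be $[u]^*$ with $r,t$ in place of $r^*,q$. Let $[u]_+$
be $[u]$ with $-x^{\pm2u}$ in place of $x^{\pm2u}$ in the infinite products. Up
to a factor independent of $l$,
\[
\Phi_0(z)=\oint\frac{dz'}{z'}\,\Phi_-(z)x_-(z')\frac{[u-u'+k]_+}{[u-u'+\frac12]}
\qquad(z=x^{2u},\ z'=x^{2u'}).
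\]
The poles $xt^mz$ are inside the contour and the poles $x^{-1}t^{-m}z$ are
outside ($m\ge0$). The operator $\Phi_+$ is a similar double integral. We need
only the relation
\begin{equation}\label{exch}
\Phi_0(z_2)\Phi_0(z_1)=\sum_{\ve=0,\pm1}W_\ve(u_{12})\,\Phi_\ve(z_1)\Phi_{-\ve}(z_2).
\end{equation}
For $2\le k\le p'-2$ the weights $W_\pm$ are not identically zero, and
$W_+(u)/W_-(u)$ is a constant times $[k-1-u]_+/[-k-1-u]_+$. Relation
\eqref{exch} is stated in \cite{HJKOS} for $r=2(L+1)/(L+2)$, $L$ odd. Apart
from explicit prefactors it is analytic in $r>1$, so it holds for all such $r$.

Write $X_j=Q^+_{n,k'}$. We have $\dbr{\Phi(z)S(w)}=1-w/z$ and
$\dbr{S(w)\Phi(z)}=1-z/w$. These give
$\Phi_-Q^+_{n,k'}=(-1)^nQ^+_{n,k'+1}\Phi_-$ at once.

Let $\ve=0$ and $|z|=1$. Up to a common factor, both $\Phi_0\bS$ and
$\bS\Phi_0$ are integrals of
\[
\Theta(z')\prod_i\br{z/w_i}\,\gamma(z'/w_i)\ \no{\Phi(z)S'(z')\bS}\ \frac{dz'}{z'},
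\qquad\gamma(v)=\frac{\br v}{\br{xv}\br{v/x}},
\]
where
\[
\Theta(z')=z'^{(1/2-k')r^*/r}\,\frac{(tz'/xz;t)_\infty}{(xz'/z;t)_\infty}\,
\frac{[u-u'+k]_+}{[u-u'+\frac12]} .
\]
The poles $z'=x^{\pm1}w_i$ are inside the contour for $\Phi_0\bS$ and outside
for $\bS\Phi_0$. The pinch at $w_i=z$ is cancelled by $\br{z/w_i}$. The first
integral is therefore regular for $0<|w_i|<x^{-2}$, and the second for
$|w_i|>x^2$. Both regions contain $\K$. Thus the commutator is $\I_n$ applied
to $W$ times the sum of the residues at $z'=x^{\pm1}w_i$.

Let $G$ be the term with $z'=w_1/x$. We have
\begin{gather*}
(qw)^{k'}\br{z/qw}\Theta(qxw)=-w^{k'}\br{z/w}\Theta(w/x),\\
D(qv)\gamma(qxv)=D(v)\gamma(v/x),\qquad
\no{S(qw)S'(qxw)}=\no{S(w)S'(w/x)} .
\end{gather*}
So the term with $z'=xw_1$ is $-G|_{w_1\to w_1/q}$. The functions
$\br{z/v}\Theta(v/x)$ and $D(v)\gamma(v/x)$ are regular for $x^2<|v|<1/t$, so
$G$ converges near $\K'$. The second function vanishes at $v=x$ and $v=1/qx$.
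By Lemma \ref{lem:shift} the commutator is zero.

Finally put $Z(z)=\Phi_+(z)X_j-(-1)^nX_j\Phi_+(z)$. For $2\le k\le p'-2$, the
two cases already proved and \eqref{exch} give
\[
W_+(u_{12})\,Z(z_1)\Phi_-(z_2)=\pm W_-(u_{12})\,\Phi_-(z_1)Z(z_2).
\]
A matrix element of either operator product is a monomial times a convergent
power series in $z_2/z_1$. Since $2k\notin r\Z$, the ratio $W_+/W_-$ has zeros
accumulating at $z_2/z_1=0$. Hence both products vanish identically. The modes
of the exponential $\Phi(z)$ have no common kernel, and dually their images
span the Fock space. So $Z=0$ on $C_{l,k}$ and on $C_{l,k+1}$. This covers all
$2\le k\le p'-1$. \qed

\subsection{Proof of Proposition \ref{prop:comp}}

Here $r^*=L/(L+2)$ with $L$ odd. For $d\in\Z$ we have $[d+\frac12]^*\ne0$, and
$[d]^*=0$ only if $L\mid d$. We use the following facts from
\cite[Proposition 3.1, Lemma B.1, Proposition B.2]{HJKOS}. The kernel is
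\[
H_n=\pm\,\Pi\prod_{i<j}\frac{[u_{ij}+\frac12]^*}{[u_{ij}+1]^*},\qquad
\Pi=\bar h_n\prod_{i<j}\frac{[u_{ij}]^*}{[u_{ij}+\frac12]^*[u_{ij}-\frac12]^*} .
\]
The function $\bar h_n$ is entire and symmetric, and it vanishes when three of
its arguments are $u,u+\frac12,u+1$. Its quasi-periodicity means that $\Pi$ has
the multipliers $1$ and $(-1)^{n-1}$ under $u_i\mapsto u_i+r^*$ and
$u_i\mapsto u_i+\tau$. By \eqref{SD} and the zero modes of $x_+$, the integrand
is a nonzero constant times $\Pi W\bS$. It remains to show that $\Pi$ is a
nonzero multiple of $\Pf_n$.

Let $\mathcal P_n$ be the space of all functions $\Pi$ with the properties just
listed. For $\Pi\in\mathcal P_n$, the residue at $u_1=u_2+\frac12$ has no poles
in $u_2$, by the vanishing condition. It is elliptic in $u_2$, hence
independent of $u_2$, and it lies in $\mathcal P_{n-2}$. If it vanishes, then
$\Pi$ is entire and bounded, hence zero by antisymmetry. As
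$\mathcal P_0=\mathcal P_1=\C$, we get $\dim\mathcal P_n\le1$.

The meromorphic function $\phi(x^{2u})$ has simple poles exactly at
$u\equiv\pm\frac12$. It has the required multipliers, up to an additive
constant for odd $n$ which drops out of the bordered Pfaffian. No term of
$\Pf_n$ has poles along both $u_{21}=\frac12$ and $u_{32}=\frac12$. So
$\Pf_n\in\mathcal P_n$. Taking residues repeatedly shows that $\Pf_n\ne0$.

It remains to see that $\bar h_n\ne0$. In \cite{HJKOS}, $\bar h_n$ is a factor
of a $*$-product of functions $f_1(u)=[u]^*$ and $f^{(a)}_2(u_1,u_2)$ with
$1\le a\le(L-1)/2$. For $F$ and $G$ in $m$ and $m'$ variables, $F*G$ is the
symmetrization of
\[
F(u_1-m',\dots,u_m-m')\,G(u_{m+1},\dots,u_{m+m'})
\prod_{i\le m<j}\frac{[u_{ij}+1]^*[u_{ij}-\frac12]^*}{[u_{ij}]^*}.
\]
Evaluate it on the string $u,u+1,\dots,u+m+m'-1$, where $m+m'<L$. The only
surviving terms are those in which $F$ receives the $m$ largest arguments. The
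result is a nonzero constant times $F(u,\dots,u+m-1)\,G(u,\dots,u+m'-1)$. The
definition of $f_2^{(a)}$ gives
\[
f^{(a)}_2(a,a-1)=-[2]^*[2a]^*[2a-1]^*[a+\tfrac12]^*[a-\tfrac12]^*\ne0 .
\]
So no factor vanishes identically on strings, and neither does the product. \qed

\end{document}
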